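\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tO}{\widetilde O}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Vorticity generated by sound for the Euler system with low Mach number and an inflow boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the barotropic Euler system with small Mach number $\ep$ in a bounded domain of $\R^2$ or $\R^3$ through which the fluid flows. The data contain acoustic waves with velocity amplitude $\ep\la$, where $1\le\la=o(\log(1/\ep))$. We prove that the inlet converts these waves into a convected vorticity wave of size $\la$ and wavelength $\ep$, and we describe this wave up to a uniformly small error. The solution nevertheless stays smooth, with Lipschitz norm $O(\la)$, as long as the underlying incompressible flow does. For generic data, its distance to that flow in $H^s$ is exactly of order $\la\ep^{1-s}$. The uniform Sobolev bounds known for impermeable walls are therefore false for every $s>1$, even for well-prepared data.
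\end{abstract}
\maketitle

\section{Introduction}

We are interested in the barotropic Euler system with Mach number $\ep\in(0,1]$,
\begin{equation}\label{CE}
\p_t\rho+\dv(\rho u)=0,\qquad \rho(\p_tu+u\cdot\na u)+\frac{\na P(\rho)}{\ep^2}=0,
\end{equation}
in a smooth bounded connected open set $\Omega\subset\R^d$, $d=2,3$. The pressure law is smooth, with $P'>0$ and $P'(1)=1$. The boundary is the disjoint union of an inlet $\Gamma_-$ and an outlet $\Gamma_+$, each of which is a nonempty union of connected components of $\p\Omega$. Let $n$ be the outer unit normal and $\Pi=\mathrm{Id}-n\otimes n$. We prescribe the mass flux and the tangential velocity at the inlet, and the normal velocity at the outlet:
\begin{equation}\label{BC}
\rho u\cdot n=U_b\cdot n,\quad \Pi u=\Pi U_b\quad\text{on }\Gamma_-,\qquad u\cdot n=U_b\cdot n\quad\text{on }\Gamma_+ .
\end{equation}
The formal limit as $\ep\to0$ is an incompressible through-flow,
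\begin{equation}\label{IE}
\p_tU+U\cdot\na U+\na p=0,\qquad \dv U=0,\qquad \pm U\cdot n>0\ \text{ on }\Gamma_\pm,
\end{equation}
with $U$ given on $\Gamma_-$ and $U\cdot n$ given on $\Gamma_+$. The local well-posedness of this problem goes back to Kazhikhov \cite[Ch.~4]{AKM}; see Gie, Kelliher and Mazzucato \cite{GKM} for higher regularity. Our purpose is to determine what happens to solutions of \eqref{CE}--\eqref{BC} when sound is superposed on such a flow.

Without inflow the answer is classical. Uniform Sobolev bounds and the incompressible limit were obtained by Klainerman and Majda \cite{KM} and Ukai \cite{Uk} in the absence of boundaries, and by Ebin \cite{Eb} and Schochet \cite{Sc} for impermeable walls. For walls, the bounds persist in the presence of fast acoustic waves, and the solenoidal part of the velocity converges strongly; see Secchi \cite{Se}, Alazard \cite{Al} and Cheng \cite{Ch}. Sound thus leaves no trace on the vorticity of a barotropic fluid in the limit. With viscosity and slip walls, sound creates a thin boundary layer, and the uniform bounds hold in conormal spaces, as shown by Masmoudi, Rousset and Sun \cite{MRS}.

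For open boundaries, the published results that we know exclude the fast waves. Browning and Kreiss \cite{BK} construct slowly varying solutions of the shallow water equations by requiring several initial time derivatives to be bounded. Chen, Huang, Wang and Xiang \cite{CHWX} treat steady flows. On the other hand, formal studies of rocket chambers, by Flandro \cite{Fl} and by Zhao, Staab, Kassoy and Kirkkopru \cite{ZSKK}, predict that sound generates vorticity at an injecting wall. The mechanism is easy to see for $U=e_d$ in the half-space $x_d>0$. An acoustic velocity $\ep\la\na\phi(t/\ep,x)$ can satisfy the normal boundary condition, but not the tangential one. The defect is carried away by the fluid, which suggests that
\begin{equation}\label{formal}
u\approx U+\ep\la\na\phi\Big(\frac t\ep,x\Big)-\ep\la\,\Pi\na\phi\Big(\frac{t-x_d}\ep,x',0\Big).
\end{equation}
The last term has wavelength $\ep$ and gradient of size $\la$, and it does not decay away from the boundary.

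To our knowledge, this picture has not been justified for the nonlinear equations. It was not known either whether such solutions live for a time independent of $\ep$. We answer both questions for $1\le\la=o(\log(1/\ep))$, around any smooth solution of \eqref{IE} and on any compact interval on which that solution is smooth.

\subsection{Unknowns and notation}
We fix a solution $(U,p)\in C^\infty([0,T]\times\overline\Omega)$ of \eqref{IE}. We extend it smoothly to $[-t_0,T]$, not necessarily as a solution, so that $|U\cdot n|\ge2c_0>0$ on $\p\Omega$. We set
\[
\p=(\p_t,\na),\qquad D=\p_t+u\cdot\na,\qquad D_0=\p_t+U\cdot\na,\qquad Z_0=\ep\p_t .
\]
We write $(\na u)_{ik}=\p_iu_k$. The vorticity is $\omega(u)=\na u-(\na u)^T$, and $\xi\wedge w=\xi\otimes w-w\otimes\xi$. The mean value of $f$ on $\Omega$ is $\langle f\rangle$, and $z=\operatorname{dist}(x,\p\Omega)$.

Let $h=\ep^{-2}\int_1^\rho P'(s)s^{-1}ds$ be the enthalpy. Then $\rho=\varrho(\ep^2h)$ for a smooth function $\varrho$ with $\varrho(0)=\varrho'(0)=1$. Set $a=(\varrho'/\varrho)(\ep^2h)$, and write $1/\varrho(s)=1-s\,b(s)$, so that $b(0)=1$. We take $U_b=U+\ep^2G$, where $G$ may depend on $\ep$, and we use the unknowns
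\[
\si=h-p,\qquad v=u-U=\ep V,\qquad W=(\si,V).
\]
The problem \eqref{CE}--\eqref{BC} becomes
\begin{gather}
aD\si+\ep^{-1}\dv V=-aDp,\qquad DV+\ep^{-1}\na\si=-V\cdot\na U,\label{sys}\\
V=\ep\big(G-(U_b\cdot n)\,h\,b(\ep^2h)\,n\big)\ \text{ on }\Gamma_-,\qquad V\cdot n=\ep\,G\cdot n\ \text{ on }\Gamma_+ .\label{bc}
\end{gather}
We shall often use \eqref{sys} in the form
\begin{equation}\label{sys2}
\dv v=-\ep^2aDh,\qquad \na\si=-Dv-v\cdot\na U=-D_0v-v\cdot\na u .
\end{equation}

The vorticity wave is described by the following objects. Let $\mathcal O$ be the set of points $(t,x)$ whose $U$-trajectory entered $\Omega$ after the time $-t_0/2$. On $\mathcal O$, let $\theta(t,x)$ be the entry time and $Y(t,x)\in\Gamma_-$ the entry point. Both are smooth by transversality. The vector $\Theta=\na\theta$ satisfies $D_0\Theta=-(\na U)\Theta$, with $\Theta=-n/(U\cdot n)$ on $\Gamma_-$, so it does not vanish. Define a matrix $A$ on $\mathcal O$ by
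\begin{equation}\label{amp}
D_0A+(\na U)^TA=2\,\frac{\Theta\otimes\Theta}{|\Theta|^2}(\na U)^TA,\qquad A=\Pi\ \text{ on }\Gamma_- .
\end{equation}
This is the amplitude equation for short waves in an ideal fluid \cite{FV,LH}. It gives $D_0(A^T\Theta)=0$, so the range of $A$ is orthogonal to $\Theta$.

Finally, $\Omega^\ep_t$ is the set of $x\in\overline\Omega$ such that the $u$-trajectory through $(t,x)$ entered $\Omega$ at a positive time. This time is denoted by $\theta^\ep(t,x)$.

\subsection{Main results and strategy of the proof}

\begin{defn}[Admissible data]
Let $\la=\la_\ep$ satisfy $1\le\la=o(\log(1/\ep))$. A family of smooth data $W|_{t=0}=(\si_0,V_0)$ and $G$ is \emph{admissible with amplitude $\la$} if, for every $k$,
\[
\|(\si_0,V_0)\|_{C^k(\overline\Omega)}+\sum_{j\le k}\sup_{0\le t\le T}\|Z_0^jG(t)\|_{C^k(\p\Omega)}\le C_k\la ,
\]
and if the Taylor series of $W$ at $t=0$, computed from \eqref{sys}, satisfies \eqref{bc} to all orders.
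\end{defn}

The term $G$ is allowed only in order to make the compatibility conditions easy to meet. By Lemma \ref{jets}, for any $(\si_*,V_*)\in C_c^\infty(\Omega)$, the data $\la(\si_*,V_*)$ are admissible with some $G$ that vanishes for $t\ge\ep$.

\begin{thm}[Uniform estimates and the vorticity wave]\label{thm1}
Consider admissible data with amplitude $\la$. For $\ep$ small enough, \eqref{CE}--\eqref{BC} has a unique solution in $C^\infty([0,T]\times\overline\Omega)$. As $\ep\to0$, for every $k\ge0$,
\begin{equation}\label{main1}
\|\si\|_{L^\infty(0,T;W^{1,\infty})}+\|u\|_{W^{1,\infty}((0,T)\times\Omega)}=O(\la),\qquad \|u-U\|_{L^\infty(0,T;H^k)}=O(\la\ep^{1-k}).
\end{equation}
Moreover, there is $\gamma>0$ such that $\theta^\ep=\theta+O(\ep^\gamma)$ on $\Omega_t^\ep$ and, uniformly on $[0,T]\times\overline\Omega$,
\begin{equation}\label{main2}
\omega(u)=\omega(U)+\mathbf 1_{\Omega^\ep_t}\ \Theta\wedge A\,(\Pi\na\si)(\theta^\ep,Y)+O(\ep^\gamma).
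\end{equation}
\end{thm}

The second result shows that the wave in \eqref{main2} is really present. Given $(\si_*,V_*)\in C_c^\infty(\Omega)$, let $\Sigma(\tau,x)$ be the free sound wave defined by
\[
\p_\tau^2\Sigma=\Delta\Sigma,\qquad \p_n\Sigma|_{\p\Omega}=0,\qquad (\Sigma,\p_\tau\Sigma)|_{\tau=0}=(\si_*,-\dv V_*).
\]

\begin{thm}[Loss of uniform regularity]\label{thm2}
Consider admissible data with $(\si_0,V_0)=\la(\si_*,V_*)$. Assume that $\Pi\na\Sigma$ does not vanish identically on $\R\times\Gamma_-$; this holds for all $(\si_*,V_*)$ outside a proper closed subspace of $C_c^\infty(\Omega)^{1+d}$. Then there are $t_1,c>0$ such that, for every $t\in(0,t_1]$, every $s\ge0$ and $\ep$ small enough,
\[
\|\omega(u)(t)-\omega(U)(t)\|_{L^2}\ge c\la\sqrt t,\qquad c_{s,t}\,\la\ep^{1-s}\le\|u(t)-U(t)\|_{H^s}\le C_s\la\ep^{1-s},
\]
where $c_{s,t}>0$ and $C_s$ do not depend on $\ep$.
\end{thm}

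\begin{rmk}
For $\la=1$ the data are well prepared in the sense of \cite{KM,Sc}: we have $\rho(0)=1+O(\ep^2)$ and $u(0)=U(0)+O(\ep)$ in every $C^k$. Even so, $u(t)$ is unbounded in $H^s$ for every $s>1$, and the vorticity does not converge strongly. If $\la\to\infty$, the data are no longer well prepared. They still converge in $C^\infty$, while the vorticity at time $t$ is unbounded in $L^2$.
\end{rmk}

\begin{rmk}
We do not treat acoustic velocities of order one, which are considered formally, with a small viscosity, in \cite{ZSKK}. We expect the logarithm to be the true threshold for \eqref{main2} in an inviscid fluid. Indeed, the wave in \eqref{formal} is locally a shear flow with inflection points, which should amplify perturbations like $e^{c\la t}$. We do not prove this instability.
\end{rmk}

The main difficulty is that no Sobolev norm controlling $\|\na u\|_{L^\infty}$ is bounded. Moreover, the vorticity wave is at least as large as the vorticity of $U$, so its self-interaction is not small for reasons of size. We assume a Lipschitz bound $K\la$ and improve it as follows.

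\textbf{Steps 1 and 2: energy estimates.} We bound all the derivatives $(\ep\p)^\alpha W$ by $C\la e^{CK\la}$, which grows more slowly than any power of $1/\ep$. Commuting with $\ep\p_t$ is standard \cite{MS,Al}. As in \cite{MRS}, weights in $\ep$ on the conormal fields compensate for their commutators with the singular operator.

\textbf{Step 3: the pressure.} Elliptic estimates split $\si$ into a sound wave which is regular in space, a harmonic layer at the outlet, and a small remainder.

\textbf{Step 4: the vorticity wave.} The trace of the acoustic velocity serves as boundary value for the solenoidal part, as it does for the viscous problem in \cite{MRS}. Here we lift it by a wave whose phase is the exact entry time $\theta^\ep$. The errors on the phase and on the vorticity are estimated together.

\textbf{Steps 5 and 6: removing $K$.} The wave is polarized orthogonally to $\Theta$, so it does not interact with itself at leading order. This is the usual transparency of linearly degenerate fields; see for instance \cite{CGM}. Its interaction with sound averages out. The energy bounds thus become independent of $K$. We then recover the Lipschitz norm in the space $B^1_{\infty,1}$, which avoids a logarithmic loss, in the spirit of \cite{Vi}.

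\textbf{Organization of the paper.} The main a priori estimate is stated in Section 2 and proved in Sections 3 to 5. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 6 and 7. The appendix contains the standard inequalities that we use and the construction of compatible data.

\section{Uniform estimates}

In Sections 2 to 5 we consider admissible data and smooth solutions on intervals $[0,T_\ep]$, with $0<T_\ep\le T$, such that
\begin{equation}\label{boot}
|\si|+|Z_0\si|+|\p v|\le M:=K\la,\qquad |v|\le c_0 .
\end{equation}
By Lemma \ref{jets}, we can extend $W$ smoothly to negative times so that
\begin{equation}\label{ext}
W=0\ \text{ for }t\le-\ep,\qquad |Z_0^j\p_x^\alpha W|\le C_{j,\alpha}\la\ \text{ for }t\le0 .
\end{equation}
The equations are only satisfied for $t\ge0$. We take $K\ge K_0$, where $K_0\ge1$ is so large that \eqref{boot} holds strictly for $t\le0$ and small $\ep$. By \eqref{sys2}, we also have $|\na\si|\le CM$. We extend $G$ to $\overline\Omega$ with the same bounds as on $\p\Omega$.

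\begin{prop}\label{apriori}
There is $C_*$, independent of $K$, such that, for $\ep$ small enough,
\[
|\si|+|Z_0\si|+|\p v|\le C_*\la,\qquad |v|\le c_0/2\qquad\text{on }[0,T_\ep]\times\overline\Omega .
\]
Moreover, the estimates of Theorem \ref{thm1} hold on $[0,T_\ep]$.
\end{prop}

The following conventions are used in the proof.
\begin{itemize}
\item Constants $C,c$ are independent of $\ep$ \emph{and of $K$}. Each estimate holds for $\ep$ small enough, depending on $K$ and on the indices involved.
\item $f=\tO(g)$ means that, for each $\eta>0$, $|f|\le\ep^{-\eta}g$ for small $\ep$. Since $\la=o(\log(1/\ep))$, we have $e^{CM}=\tO(1)$ for every $C$.
\item $O(\ep^\gamma)$ denotes a quantity bounded by some positive power of $\ep$. The power may change from line to line.
\item Estimates in spatial norms are uniform in time.
\end{itemize}

\section{Uniform estimates: energy norms}

Let $X_1,\dots,X_\ell$ generate the smooth vector fields on $\overline\Omega$ that are tangent to $\p\Omega$. Set $Z_i=\ep X_i\cdot\na$ and $Z^I=Z_0^{I_0}\cdots Z_\ell^{I_\ell}$. These operators act on vectors componentwise, and we write $f^I=Z^If$. For $0\le t\le T_\ep$, let
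\begin{gather*}
\nn{f}_{m,t}^2=\sup_{0\le s\le t}\ \sum_{|\alpha|\le m}\frac1\ep\int_{s-\ep}^s\|(\ep\p)^\alpha f(s')\|_{L^2}^2\,ds',\\
N_m(t)=\nn{W}_{m,t}+\nn{\na\si}_{m-1,t},\qquad \cE_m(t)=\sum_{|I|\le m}\|W^I(t)\|^2_{L^2}.
\end{gather*}
The second term of $N_m$ is omitted if $m=0$. We often drop the index $t$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^t\|f\|_{L^2}^2\,ds\le\int_0^t\nn f_{0,s}^2\,ds+\ep\nn f_{0,t}^2 .
\end{equation}

\subsection{Step 1: conormal derivatives}
The only nonlinear terms that are not obviously harmless are
\begin{equation}\label{RI}
R_I(t)=\int_0^t\!\!\int_\Omega\mathcal C_I\cdot V^I,\qquad \mathcal C_I=\sum_{0\ne J\le I}\binom IJ\sum_{j=1}^d Z^JV_j\;Z^{I-J}\p_jv .
\end{equation}

\begin{lem}\label{conormal}
Let $m\ge0$ and $Q_m(t)=\int_0^tN_m^2\,ds+\ep N_m(t)^2$. Then $|R_I|\le CMQ_m$ for $|I|\le m$, and
\[
\cE_m(t)+\int_0^t\!\!\int_{\Gamma_+}|V|^2\le C\Big(\la^2+Q_m(t)+\sum_{|I|\le m}|R_I(t)|\Big).
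\]
\end{lem}

\begin{proof}
Since $\ep\p V=\p v$, the expression $\mathcal C_I$ is a sum of products $(\ep\p)^\alpha\p v\,(\ep\p)^{\alpha'}\p v$ with $|\alpha|+|\alpha'|\le m-1$ and bounded coefficients. Thus $\nn{\mathcal C_I}_0\le CMN_m$ by \eqref{moser}. The bound on $R_I$ follows from \eqref{fub}.

Applying $Z^I$ to \eqref{sys} gives
\[
aD\si^I+\ep^{-1}\dv V^I=f_I-\ep^{-1}[Z^I,\dv]V,\qquad DV^I+\ep^{-1}\na\si^I=F_I-\mathcal C_I,
\]
where
\begin{align*}
f_I&=-Z^I(aDp)-[Z^I,aD]\si,\\
F_I&=-Z^I(V\cdot\na U)-[Z^I,U\cdot\na]V-v\cdot[Z^I,\na]V-\ep^{-1}[Z^I,\na]\si .
\end{align*}
We have $|Da|+|\dv u|\le C\ep M$. Hence
\begin{multline}\label{ident}
\frac12\frac d{dt}\int_\Omega\big(a|\si^I|^2+|V^I|^2\big)+\int_{\p\Omega}\Phi_I\\
\le C\|W^I\|_{L^2}^2+\int_\Omega\big(f_I-\ep^{-1}[Z^I,\dv]V\big)\si^I+\int_\Omega(F_I-\mathcal C_I)\cdot V^I,
\end{multline}
with the flux $\Phi_I=\frac12(u\cdot n)(a|\si^I|^2+|V^I|^2)+\ep^{-1}\si^I\,V^I\cdot n$.

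\emph{Interior terms.} The commutator $[Z^I,\p_j]$ is a combination of the operators $\ep Z^J\p_l$, $|J|<|I|$, with bounded coefficients. This gives $\nn{F_I}_0\le CN_m$. By \eqref{boot} and \eqref{moser},
\[
\ep^{-1}\|\p a\|_{L^\infty}+\|\p(au)\|_{L^\infty}\le CM,\qquad \ep^{-1}\nn{\p a}_{m-1}+\nn{\p(au)}_{m-1}\le C(1+N_m).
\]
Writing $aD=\ep^{-1}aZ_0+au\cdot\na$ and using \eqref{moser} again, we get $\nn{[Z^I,aD]\si}_0\le C\ep M(1+N_m)$. Therefore $\nn{f_I}_0\le C(1+N_m)$.

The remaining commutator only satisfies $\nn{\ep^{-1}[Z^I,\dv]V}_0\le C\ep^{-1}N_m$. However, it vanishes unless $Z^I$ contains a spatial field, and in that case $\nn{\si^I}_0\le C\ep\nn{\na\si}_{m-1}\le C\ep N_m$. By \eqref{fub}, the time integral of the right side of \eqref{ident} is thus at most $C(1+Q_m)+|R_I|$.

\emph{The outlet.} Here $u\cdot n\ge c_0$, and \eqref{bc} gives $\ep^{-1}|V^I\cdot n|\le C\la+C\sum_{|J|<|I|}|V^J|$. Hence
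\[
\Phi_I\ge c|W^I|^2-C\la^2-C\sum_{|J|<|I|}|W^J|^2\qquad\text{on }\Gamma_+ .
\]

\emph{The inlet.} Here \eqref{bc} reads $\ep^{-1}V=|U\cdot n|\,\si\,n+G+|U\cdot n|\,p\,n+\ep^2g$, where
\[
g=-\big((G\cdot n)\,h\,b(\ep^2h)+(U\cdot n)\,h^2\,b_1(\ep^2h)\big)n,\qquad b_1(s)=(b(s)-1)/s .
\]
Both $a-1$ and $v\cdot n$ are $O(\ep^2M)$. The two terms of $\Phi_I$ therefore have the leading parts $-\frac12|U\cdot n||\si^I|^2$ and $|U\cdot n||\si^I|^2$. It follows that
\[
\Phi_I\ge c|\si^I|^2-C\la^2-C\sum_{|J|<|I|}|\si^J|^2-C\ep^4|Z^Ig|^2\qquad\text{on }\Gamma_- .
\]
By \eqref{ext} and the estimates \eqref{moser} on $(-\ep,t)\times\Gamma_-$, applied to the functions of $h$ that appear in $g$,
\[
\int_0^t\!\!\int_{\Gamma_-}|Z^Ig|^2\le\tO(1)\Big(1+\sum_{|J|\le m}\int_0^t\!\!\int_{\Gamma_-}|\si^J|^2\Big).
\]

We multiply \eqref{ident} by $\kappa^{|I|}$, sum over $|I|\le m$ and integrate in time. For a small constant $\kappa$, the boundary terms of lower order are absorbed. The terms with the factor $\ep^4$ are absorbed for small $\ep$. Since $\cE_m(0)\le C\la^2$, the lemma follows.
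\end{proof}

For $m=0$ there is no term $R_I$, and Gronwall's lemma gives $\|W\|_{L^2}\le C\la$. Interpolating between $\|v\|_{L^2}\le C\ep\la$ and \eqref{boot}, we obtain
\begin{equation}\label{vsmall}
\|v\|_{L^\infty}\le CM\ep^{2/(d+2)} .
\end{equation}

\subsection{Step 2: normal derivatives}

\begin{lem}\label{normal}
For $m\ge1$, we have $N_m(t)\le CS$, where $S=\la+\sup_{0\le s\le t}\cE_m(s)^{1/2}$.
\end{lem}

\begin{proof}
Write $N=N_m(t)$. Let $\delta$ denote quantities that tend to $0$ with $\ep$, and set $S'=S+(SN)^{1/2}+\delta N$. It suffices to prove that $N\le CS'$. By \eqref{sys2}, \eqref{moser} and \eqref{vsmall} for positive times, and by \eqref{ext} for negative times,
\begin{equation}\label{frozen}
\nn{\ep U\cdot\na V+\na\si+Z_0V}_{m-1}+\nn{\ep\dv V}_{m-1}\le C\la+\delta N .
\end{equation}
Commuting $Z_i$ or $\ep\p$ with a derivative or with a smooth coefficient gains a factor $\ep$. All such commutators below are included in $\delta N$.

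We first estimate $\na\si^I$ for $|I|\le m-1$. By \eqref{frozen}, $\nn{\na\si^I+\ep U\cdot\na V^I}_0\le CS'$. We test this expression against $\na\si^I$. Integrating the identity
\[
\p_jV_i^I\,\p_i\si^I-\p_iV_i^I\,\p_j\si^I=\p_j(V_i^I\p_i\si^I)-\p_i(V_i^I\p_j\si^I)
\]
against $U_j$, we find
\begin{multline*}
\int_\Omega(U\cdot\na V^I)\cdot\na\si^I=\int_\Omega\dv V^I\;U\cdot\na\si^I\\
+\int_{\p\Omega}\big((U\cdot n)V^I-(V^I\cdot n)U\big)\cdot\na\si^I+O\big(\|V^I\|_{L^2}\|\na\si^I\|_{L^2}\big).
\end{multline*}
The vector $(U\cdot n)V^I-(V^I\cdot n)U$ is tangent to $\p\Omega$. By duality, the boundary integral is at most $C\|V^I\|_{H^{1/2}(\p\Omega)}\|\na\si^I\|_{L^2}$. By \eqref{trace}, the time averages of $\ep^2\|V^I\|_{H^{1/2}(\p\Omega)}^2$ are at most $CSN$. Thus
\begin{equation}\label{tanp}
\nn{Z^I\na\si}_0\le CS',\qquad |I|\le m-1 .
\end{equation}

Now let $\nu$ be a smooth extension of $n$ to $\overline\Omega$, and let $\p_\nu=\nu\cdot\na$. Each field $\p_j-\nu_j\p_\nu$ is tangent to $\p\Omega$. Write $f\equiv0$ if $f$ is a combination of the $Z_iV$, $0\le i\le\ell$, with smooth coefficients, plus a term bounded by $CS'$ in $\nn\cdot_{m-1}$. By \eqref{frozen},
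\begin{equation}\label{equiv}
(U\cdot\nu)\,\ep\p_\nu V+\na\si\equiv0,\qquad \nu\cdot\ep\p_\nu V\equiv0,\qquad\text{and hence}\quad\p_\nu\si\equiv0 .
\end{equation}
Let $N^{(l)}$ be the sum of the norms $\nn{(\ep\p_\nu)^jZ^IV}_0$ over $j\le l$ and $j+|I|\le m$. Then $N^{(0)}\le CS$. We claim that
\begin{equation}\label{norp}
\nn{(\ep\p_\nu)^lZ^I\na\si}_0\le C(N^{(l)}+S'),\qquad l+|I|\le m-1 .
\end{equation}
For $l=0$ this is \eqref{tanp}. For $l\ge1$, express $\na\si$ in terms of $\p_\nu\si$ and the $X_i\cdot\na\si$. Up to commutators, $(\ep\p_\nu)^lZ^I(X_i\cdot\na\si)$ equals $(\ep\p_\nu)^{l-1}Z^IZ_i\p_\nu\si$. So \eqref{norp} follows from $\p_\nu\si\equiv0$.

Near $\p\Omega$, the coefficient $U\cdot\nu$ does not vanish. Away from $\p\Omega$, the field $\p_\nu$ is a combination of the $X_i$. The first relation in \eqref{equiv} and \eqref{norp} therefore give $N^{(l+1)}\le C(N^{(l)}+S')$. By induction, $\nn V_m+\nn{\na\si}_{m-1}\le CS'$. Finally, $\nn\si_m\le CS+C\ep\nn{\na\si}_{m-1}$.
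\end{proof}

Combining the two lemmas, we obtain
\begin{equation}\label{master}
N_m(t)^2\le C\Big(\la^2+\int_0^tN_m^2\,ds+\sup_{0\le s\le t}\sum_{|I|\le m}|R_I(s)|\Big).
\end{equation}
With $|R_I|\le CMQ_m$, Gronwall's lemma gives the rough bound
\begin{equation}\label{rough}
N_m(T_\ep)\le C\la e^{CM}=\tO(1)\qquad\text{for every }m .
\end{equation}

Let $\cB$ be the algebra of families of smooth functions on $[-\ep,T_\ep]\times\overline\Omega$ such that $\|(\ep\p)^\alpha f\|_{L^\infty}=\tO(1)$ for all $\alpha$. Let $\cB_0$ be the ideal of those $f\in\cB$ for which $\sup_t\|f\|_{L^2}=O(\ep^\gamma)$. By \eqref{LK} with $m$ large, $\cB_0$ is stable under $\ep\p$. We use the same symbols for restrictions to $t\ge0$. Since $G$ can be extended to negative times as in \eqref{ext}, we have $G\in\cB$.

\begin{cor}\label{corB}
The functions $\si$, $\na\si$, $v$ and $\p v$ belong to $\cB$. For every $\alpha$, we have $\|(\ep\p)^\alpha v\|_{L^\infty}=O(\ep^\gamma)$ and $\|(\ep\p)^\alpha V\|_{L^2}=\tO(1)$.
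\end{cor}

\begin{proof}
For the first assertion, use \eqref{boot}, \eqref{rough} and \eqref{GN} with $m$ arbitrarily large. The bound on $v$ follows from \eqref{vsmall} and \eqref{LK}. The bound on $V$ follows from \eqref{rough} and \eqref{fixed}.
\end{proof}

\section{Structure of the solution}

\subsection{Step 3: the pressure}
Let $(-\Delta_N)^{-1}f$ be the solution with zero mean of $-\Delta\psi=f-\langle f\rangle$, $\p_n\psi=0$. For a tangent vector field $f$ on $\p\Omega$, let $\cH f$ be the harmonic function with zero mean such that $\p_n\cH f=\dv_\Gamma f$, where $\dv_\Gamma$ is the surface divergence. For $0\le t\le T_\ep$, we define
\begin{equation}\label{split}
\psi=(-\Delta_N)^{-1}Z_0\si,\qquad \si_+=\cH\big(\mathbf 1_{\Gamma_+}(U\cdot n)\Pi v\big),\qquad \si=\langle\si\rangle-Z_0\psi+\si_++\si_r ,
\end{equation}
the last identity being the definition of $\si_r$.

\begin{lem}\label{pressure}
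For every $k\ge0$,
\[
\|Z_0^k\psi\|_{C^{5/2}}=\tO(1),\qquad \|Z_0^k\si_r\|_{C^1}+\|Z_0^k\si_+\|_{L^\infty}+\|\na Z_0^k\si_+\|_{L^\infty(\Gamma_-)}=O(\ep^\gamma).
\]
Moreover, $\ep\na^2\si\in\cB_0$.
\end{lem}

\begin{proof}
Since $Z_0^{k+1}\si=\tO(1)$ in $W^{1,\infty}$, we have $Z_0^k\psi=\tO(1)$ in $W^{3,q}$ for every $q<\infty$, and hence in $C^{5/2}$. By Corollary \ref{corB} and interpolation, $Z_0^kv=O(\ep^\gamma)$ in $C^{1/2}$. By Lemma \ref{elliptic}(ii), the same holds for $Z_0^k\si_+$. This function is harmonic and has zero Neumann data on $\Gamma_-$, so local regularity gives the bound on its gradient there.

We next show that $\si-\si_+$ is regular. Taking the divergence of the second equation in \eqref{sys2},
\[
\Delta\si=\ep D(a\,\ep Dh)-\operatorname{tr}(\na u\,\na v+\na v\,\na U)\in\cB .
\]
On $\p\Omega$, the same equation gives
\begin{align*}
\p_n\si&=-(\p_t+\Pi u\cdot\na)(v\cdot n)-(u\cdot n)\,\p_nv\cdot n+v\cdot(\Pi u\cdot\na)n-(v\cdot\na U)\cdot n,\\
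\p_nv\cdot n&=\dv v-\dv_\Gamma\Pi v-(\dv_\Gamma n)\,v\cdot n .
\end{align*}
We have $\dv v\in\ep\cB$. By \eqref{bc}, both $v\cdot n$ on $\p\Omega$ and $v$ on $\Gamma_-$ are traces of elements of $\ep^2\cB$. Therefore $\p_n(\si-\si_+)$ is the trace of $\ep g+F(t,x,v)$, with $g\in\cB$ and $F$ smooth. This function and its $Z_0$-derivatives are $\tO(1)$ in $W^{1,\infty}(\Omega)$. By Lemma \ref{elliptic}(i),
\begin{equation}\label{W2q}
\|Z_0^k(\si-\si_+)\|_{W^{2,q}}=\tO(1),\qquad q<\infty .
\end{equation}
In particular, $Z_0^k\si_r=\tO(1)$ in $C^{3/2}$. By interpolation, it is enough to prove that it is $O(\ep^\gamma)$ in $L^2$.

Let $\chi\in H^2(\Omega)$ satisfy $\p_n\chi=0$, $\langle\chi\rangle=0$ and $\|\chi\|_{H^2}\le1$. By \eqref{sys2},
\[
-\int_\Omega\si\Delta\chi=-\int_\Omega Z_0V\cdot\na\chi-\int_\Omega(u\cdot\na v+v\cdot\na U)\cdot\na\chi .
\]
In the last integral we move the derivative off $v$. By Corollary \ref{corB}, the result is $O(\ep^\gamma)$, boundary term included. In the other integral on the right we also integrate by parts, and we use $\dv V\in-Z_0\si+\ep\cB$ and \eqref{bc}. We obtain
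\[
-\int_\Omega\si\Delta\chi=-\int_\Omega\chi\,Z_0^2\si+O(\ep^\gamma)=\int_\Omega Z_0\psi\,\Delta\chi+O(\ep^\gamma).
\]
Thus $\si-\langle\si\rangle+Z_0\psi=O(\ep^\gamma)$ in $L^2$. The same computation applies after differentiation by $Z_0^k$. This proves the bound on $\si_r$.

Finally, $\ep\na^2\si$ belongs to $\cB$, so it is $O(\ep^\gamma)$ in $L^2(\{z<\sqrt\ep\})$. On $\{z\ge\sqrt\ep\}$, we use \eqref{W2q} and the interior estimate $|\na^2\si_+|\le Cz^{-2}\|\si_+\|_{L^\infty}$. For negative times, we use \eqref{ext}.
\end{proof}

\subsection{Step 4: the vorticity wave}
We first compute $\na v$ at the inlet. There $v$ is the trace of an element of $\ep^2\cB$, so its time and tangential derivatives are $\tO(\ep)$. By \eqref{sys2}, we get $\p_nv\cdot n=\tO(\ep)$ and $(U\cdot n)\p_nv=-\na\si+\tO(\ep)$. Hence
\begin{equation}\label{inlet}
\na v=\Theta\otimes\Pi\na\si+\tO(\ep)\qquad\text{on }[0,T_\ep]\times\Gamma_- .
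\end{equation}
This is a form of the classical formula for the incoming vorticity \cite{AKM,GKM}. Since $\na v(0)=O(\ep\la)$, it also shows that $\Pi\na\si(0)=\tO(\ep)$ on $\Gamma_-$.

\emph{The profile.} Fix $\kappa_1\in C_c^\infty(\R)$ with $\kappa_1(\tau)=\tau$ near $0$. On $\Gamma_-$, set
\[
\beta(t)=-\Pi\na\big(\psi(t)-\psi(0)-\kappa_1(t/\ep)\,Z_0\psi(0)\big)\quad\text{for }0\le t\le T_\ep,
\]
and $\beta(t)=0$ for $t<0$. Then $\beta$ and $Z_0\beta$ are continuous across $t=0$. By Lemma \ref{pressure} and the bound on $\Pi\na\si(0)$,
\begin{equation}\label{beta}
\|Z_0^k\beta\|_{C^{3/2}(\Gamma_-)}=\tO(1)\quad(k\le2),\qquad Z_0\beta=\Pi\na\si+O(\ep^\gamma)\quad(t\ge0).
\end{equation}
In particular, $|Z_0\beta|\le CM$.

\emph{The phase.} Let $\kappa_0$ be smooth and nondecreasing, constant near $-t_0$, with $\kappa_0(t)=t$ for $t\ge-t_0/2$. We extend $\theta$ and $\theta^\ep$ as the smooth solutions of $D_0\theta=0$ and $D\theta^\ep=0$ that equal $\kappa_0(t)$ on $\Gamma_-$ and at $t=-t_0$. Thus $\Omega^\ep_t=\{\theta^\ep(t,\cdot)>0\}$. We have
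\[
D(\theta^\ep-\theta)=-v\cdot\Theta,\qquad D\na\theta^\ep=-(\na u)\na\theta^\ep,\qquad \na\theta^\ep|_{\Gamma_-}=-\kappa_0'\,n/(u\cdot n).
\]
The last two relations show that $\na^2\theta^\ep=\tO(1)$ on $\Gamma_-$. We differentiate the second one once more and integrate along trajectories. Since $|\na u|\le CM$ and $\na^2u=\tO(\ep^{-1})$, we get
\begin{equation}\label{phase}
\theta^\ep-\theta=O(\ep^\gamma),\qquad |\na\theta^\ep|+\ep|\na^2\theta^\ep|=\tO(1).
\end{equation}
In particular, $\{\theta^\ep\ge0\}$ lies in the compact subset $\{\theta\ge-t_0/4\}$ of $\mathcal O$.

\emph{The wave.} We set
\[
v^a=\ep A\,\beta(\theta^\ep,Y),\qquad w=A\,(Z_0\beta)(\theta^\ep,Y),
\]
both extended by zero where $\theta^\ep\le0$. Then $w\cdot\Theta=0$ and $|w|\le CM$. By \eqref{beta} and \eqref{phase},
\begin{equation}\label{va}
\begin{gathered}
\na v^a=\na\theta^\ep\otimes w+\ep e,\qquad \|e\|_{L^\infty}+\ep^{1/2}\|e\|_{C^{1/2}}=\tO(1),\\
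|\na w|\le C\ep^{-1}\|Z_0^2\beta\|_{L^\infty}|\na\theta^\ep|+\tO(1).
\end{gathered}
\end{equation}
The field $v^a$ need not be tangent to $\Gamma_+$. To correct this, let $\varphi$ solve $\p_n\varphi=v^a\cdot n$, with $\Delta\varphi$ constant in space. This constant is $\tO(\ep)$. By \eqref{va}, Lemma \ref{elliptic}(i) and the interior estimate for the harmonic field $\na\varphi$,
\begin{equation}\label{phi}
\|v^a\|_{C^s}+\|\na\varphi\|_{C^s}=\tO(\ep^{1-s})\quad(s=\tfrac12,\tfrac32),\qquad |\na^2\varphi|=\tO\big((\ep/z)^{1/2}\big).
\end{equation}

\begin{lem}\label{wave}
Let $v^r=v-v^a+\na\varphi$ and $\xi=\na\theta^\ep-\Theta$. On $[0,T_\ep]$, we have $\|v^r\|_{C^1}+\|\xi\|_{L^\infty}=O(\ep^\gamma)$ and $\|v^r\|_{C^{3/2}}=\tO(\ep^{-1/2})$. Consequently,
\begin{equation}\label{gradv}
\na v=\Theta\otimes w-\na^2\varphi+O(\ep^\gamma)\qquad\text{in }L^\infty .
\end{equation}
\end{lem}

\begin{proof}
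The $C^{3/2}$ bound and the bound $\|v^r\|_{L^\infty}=O(\ep^\gamma)$ follow from Corollary \ref{corB} and \eqref{phi}. Set
\[
H=\na v,\qquad H^a=\Theta\otimes w,\qquad E=H-H^a,\qquad \mu=|E-E^T|+M|\xi| .
\]
By \eqref{va},
\begin{equation}\label{E}
E=\na v^r+\xi\otimes w-\na^2\varphi+\ep e .
\end{equation}
We have $\operatorname{tr}E=\dv v=\tO(\ep)$. Hence $|\dv v^r|+|\omega(v^r)|\le C\mu+\tO(\ep)$. Also, $v^r\cdot n=v\cdot n$ is the trace of an element of $\ep^2\cB$. By Lemma \ref{elliptic}(iii), for $2\le q<\infty$,
\begin{equation}\label{divcurl}
\|\na v^r\|_{L^q}\le C_q\|\mu\|_{L^q}+O(\ep^\gamma).
\end{equation}
Here and below, $\gamma$ does not depend on $q$.

We now derive transport equations for the errors. Let $J=\na U$. Differentiating \eqref{sys2},
\begin{equation}\label{eqH}
DH+JH+HJ+H^2=-\na^2\si-v\cdot\na J .
\end{equation}
We have $D\theta^\ep=0$, while $D-D_0=v\cdot\na$ produces terms $O(\ep^\gamma)$ when applied to $A$, $Y$ or $\Theta$. By \eqref{amp} and \eqref{beta}, there is thus a scalar function $\zeta$ such that
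\[
DH^a+JH^a+H^aJ=\zeta\,\Theta\otimes\Theta+O(\ep^\gamma).
\]
Since $w\cdot\Theta=0$, we have $(H^a)^2=0$ and $H^a\Theta=0$. Hence $H^2=HE+EH^a$ and $H\Theta=E\Theta$. We subtract the two equations and take the antisymmetric part, which removes $\na^2\si$ and $\zeta\,\Theta\otimes\Theta$. This gives
\[
|D(E-E^T)|\le CM|E|+O(\ep^\gamma).
\]
In the same way, $D\xi=-(\na u)\xi-E\Theta-v\cdot\na\Theta$. With \eqref{E}, we conclude that along trajectories
\begin{equation}\label{Dmu}
|D\mu|\le CM\big(\mu+|\na v^r|+|\na^2\varphi|\big)+O(\ep^\gamma).
\end{equation}

On $\Gamma_-$, we have $\mu=O(\ep^\gamma)$ by \eqref{inlet}, \eqref{beta} and the boundary value of $\na\theta^\ep$. At $t=0$, we have $w=0$ and $H=O(\ep\la)$. We also have $\xi(0)=O(\ep\la)$, by \eqref{ext} and the equation $D\xi=-(\na u)\xi-H\Theta-v\cdot\na\Theta$. So $\mu(0)=O(\ep^\gamma)$.

By \eqref{vsmall}, $Dz\ge c$ in a fixed collar of $\Gamma_-$, and $Dz\le-c$ in a fixed collar of $\Gamma_+$. A trajectory therefore crosses each collar at most once, and the integral of $z^{-1/2}$ along it is bounded. By \eqref{phi}, the integral of $|\na^2\varphi|$ along it is $\tO(\ep^{1/2})$.

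We integrate \eqref{Dmu} from the inlet or from time $0$, and take $L^q$ norms. The Jacobian of the flow is a ratio of densities, so it lies in $[1/2,2]$. By Minkowski's inequality and \eqref{divcurl},
\[
\|\mu(t)\|_{L^q}\le O(\ep^\gamma)+C_qM\int_0^t\|\mu(s)\|_{L^q}\,ds .
\]
Since $e^{C_qMT}=\tO(1)$, both $\xi$ and $\na v^r$ are $O(\ep^\gamma)$ in $L^q$, with $\gamma$ independent of $q$. They are also $\tO(\ep^{-1/2})$ in $C^{1/2}$. We conclude by taking $q$ large in the inequality
\[
\|f\|_{L^\infty}\le C_q\|f\|_{L^q}^{q/(q+2d)}\|f\|_{C^{1/2}}^{2d/(q+2d)} .\qedhere
\]
\end{proof}

\begin{cor}\label{null}
For all $\alpha,\alpha'$, the matrix product $\big((\ep\p)^\alpha\na v\big)\big((\ep\p)^{\alpha'}\na v\big)$ belongs to $\cB_0$.
\end{cor}

\begin{proof}
We have $E=\tO(1)$ everywhere. On $\{z\ge\sqrt\ep\}$, we have $E=O(\ep^\gamma)$ by \eqref{gradv} and \eqref{phi}. Thus $E=O(\ep^\gamma)$ in $L^2$. Let $P_\Theta$ be a fixed smooth matrix field equal to $\Theta\otimes\Theta/|\Theta|^2$ on $\{\theta\ge-t_0/4\}$. Then $H^aP_\Theta=0$ and $(\mathrm{Id}-P_\Theta)H^a=0$. Using also \eqref{ext} for negative times, we see that $HP_\Theta$ and $(\mathrm{Id}-P_\Theta)H$ belong to $\cB_0$. So do $((\ep\p)^\alpha H)P_\Theta$ and $(\mathrm{Id}-P_\Theta)(\ep\p)^{\alpha'}H$. It remains to insert $\mathrm{Id}=P_\Theta+(\mathrm{Id}-P_\Theta)$ between the two factors.
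\end{proof}

\section{Uniform estimates: bounds independent of $K$}

\subsection{Step 5: the cubic terms}

\begin{lem}\label{cubic}
For every $I$, we have $\sup_t|R_I(t)|=O(\ep^\gamma)$. Consequently, for every $\alpha$,
\begin{equation}\label{good}
\sup_{0\le t\le T_\ep}\|(\ep\p)^\alpha W\|_{L^2}^2+\int_0^{T_\ep}\!\!\int_{\Gamma_+}|V|^2\le C\la^2 .
\end{equation}
\end{lem}

\begin{proof}
Call a vector \emph{vortical} if it is a combination of the vectors $(\ep\p)^\alpha\p_iv$, $1\le i\le d$, with scalar coefficients that are bounded in $C^\infty$. If $Z^J$ contains a spatial field, then $Z^JV$ is vortical. Otherwise we use \eqref{sys2} and $v\cdot\na u\in\cB_0$, which give, modulo $\cB_0$,
\begin{equation}\label{ZV}
Z_0^{k+1}V=-Z_0^k\na\si+\text{(vortical)},\qquad Z_0^k\na\si=-D_0Z_0^kv .
\end{equation}
By Corollary \ref{null}, the vortical part of $Z^JV$ contributes $O(\ep^\gamma)$ to \eqref{RI}. We decompose the last factor $V^I$ in the same way. Up to $O(\ep^\gamma)$, there remain integrals over $(0,t)\times\Omega$ of two types:
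\[
\mathcal I_1=\iint\chi\,Z_0^k\p_j\si\;Z_0^{k'}\p_l\si\;\p_j(\ep\p)^\alpha v_l,\qquad \mathcal I_2=\iint\chi\,g\,Z_0^k\p_j\si .
\]
Here $\chi$ is bounded in $C^\infty$, and $g$ is a product of two entries of matrices $(\ep\p)^\alpha\na v$.

In $\mathcal I_1$ we integrate by parts in $x_j$. The boundary term is $O(\ep^\gamma)$ by Corollary \ref{corB}. The interior term is
\[
-\iint(\ep\p)^\alpha V_l\ \ep\p_j\big(\chi\,Z_0^k\p_j\si\,Z_0^{k'}\p_l\si\big).
\]
Its first factor is $\tO(1)$ in $L^2$. Its second factor lies in $\cB_0$ by Lemma \ref{pressure}. Hence $\mathcal I_1=O(\ep^\gamma)$.

In $\mathcal I_2$ we use the second relation in \eqref{ZV} and integrate $D_0$ by parts. The boundary terms in time and space are again $O(\ep^\gamma)$. The interior term is $\iint Z_0^kV_j\;\ep D_0(\chi g)$. By \eqref{eqH} and Lemma \ref{pressure}, $\ep D_0\na v\in\cB_0$. Since $[\ep D_0,\ep\p]$ maps $\cB$ into $\ep\cB$, it follows that $\ep D_0(\chi g)\in\cB_0$. Hence $\mathcal I_2=O(\ep^\gamma)$.

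Gronwall's lemma applied to \eqref{master} now gives $N_m(T_\ep)\le C\la$ for every $m$. Then \eqref{good} follows from \eqref{fixed} and Lemma \ref{conormal}.
\end{proof}

\subsection{Step 6: $L^\infty$ norms and proof of Proposition \ref{apriori}}
By \eqref{split} and Lemma \ref{pressure},
\[
Z_0^k\si=\langle Z_0^k\si\rangle-(-\Delta_N)^{-1}Z_0^{k+2}\si+O(\ep^\gamma)\qquad\text{in }L^\infty .
\]
The operator $(-\Delta_N)^{-1}$ maps $L^2$ into $L^\infty$, because $d\le3$, and it maps $L^\infty$ into $C^{3/2}$. By \eqref{good}, for every $k$,
\begin{equation}\label{acou}
\|Z_0^k\si\|_{L^\infty}+\|Z_0^k\psi\|_{C^{3/2}}\le C\la .
\end{equation}
It follows that $|Z_0^k\beta|\le C\la$ for $k\le2$. By Lemma \ref{wave}, \eqref{phase} and interpolation, we have $|\na\theta^\ep|\le C$ and $\|\xi\|_{C^{1/2}}\le\ep^{-1/2}$. So \eqref{va} gives $|w|+\ep|\na w|\le C\la$, and then
\[
\|v^a\|_{C^{1/2}}\le C\la\ep^{1/2},\qquad \|v^a\|_{C^{3/2}}\le C\la\ep^{-1/2}.
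\]
The same bounds hold for $\na\varphi$ by Lemma \ref{elliptic}(i).

We apply the first inequality of \eqref{besov} to $v^a-\na\varphi$. We apply the second one, with $\vartheta$ small, to $v^r$. This yields $\|v\|_{B^1_{\infty,1}}\le C\la$. By Lemma \ref{elliptic}(ii) and interpolation, the map $v\mapsto\si_+$ is bounded on $B^1_{\infty,1}$. Therefore
\[
\|\na v\|_{L^\infty}+\|\na\si_+\|_{L^\infty}\le C\la .
\]
Now \eqref{split} and \eqref{acou} give $|\na\si|\le C\la$, and \eqref{sys2} gives $|\p_tv|\le C\la$. Together with \eqref{acou} and \eqref{vsmall}, this proves the first assertion of Proposition \ref{apriori} and the first estimate in \eqref{main1}.

The second estimate in \eqref{main1} is contained in \eqref{good}, and the estimate of $\theta^\ep-\theta$ is in \eqref{phase}. Finally, \eqref{main2} follows from the antisymmetric part of \eqref{gradv} and from \eqref{beta}.\qed

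\section{Proof of Theorem \ref{thm1}}

For fixed $\ep$ we use the classical theory of mixed problems; see \cite{RM}, \cite[Appendix A]{Sc}, \cite{Gu} and \cite[Ch.~11]{BS}.

\begin{thm}\label{local}
Consider a quasilinear symmetric hyperbolic system with smooth coefficients in a smooth bounded domain, with linear homogeneous boundary conditions. Assume that, for states in an open set containing the data, the boundary is noncharacteristic and the boundary conditions are maximal strictly dissipative. Then $C^\infty$ data satisfying all the compatibility conditions give a unique local $C^\infty$ solution. It can be continued as long as its Lipschitz norm stays bounded and it stays in a compact subset of that set of states.
\end{thm}

Let us check the assumptions. Let $\chi_-$ be a cutoff equal to $1$ near $\Gamma_-$ and to $0$ near $\Gamma_+$, and let $\nu$ extend $n$. In the unknowns $h$ and $u^\flat=u+\chi_-(\rho-1)(u\cdot\nu)\nu-U_b$, the conditions \eqref{BC} read $u^\flat=0$ on $\Gamma_-$ and $u^\flat\cdot n=0$ on $\Gamma_+$. For $\rho$ near $1$ this is a smooth change of unknowns, and multiplication by the transposed Jacobian keeps the system symmetric. The boundary form of \eqref{sys}, evaluated on a variation $(\dot\si,\dot V)$, is
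\[
(u\cdot n)\big(a\dot\si^2+|\dot V|^2\big)+2\ep^{-1}\dot\si\,\dot V\cdot n .
\]
Assume \eqref{boot} and let $\ep$ be small. The form is then nondegenerate. On $\Gamma_+$ it has $d$ positive directions, and it is positive on $\{\dot V\cdot n=0\}$. On $\Gamma_-$ it has one positive direction. The linearized condition there is $\dot V=-\ep a(u\cdot n)\dot\si\,n$, and on this line the form equals $a|u\cdot n|(1-\ep^2a(u\cdot n)^2)\dot\si^2$, which is positive. So Theorem \ref{local} applies.

Take $K=\max(K_0,2C_*)$. Let $T_\ep$ be the supremum of the times $t\le T$ such that a smooth solution satisfying \eqref{boot} exists on $[0,t]$. By Theorem \ref{local}, $T_\ep>0$, the solution is smooth on $[0,T_\ep]$, and it extends beyond $T_\ep$ if $T_\ep<T$. By Proposition \ref{apriori}, the inequalities \eqref{boot} are strict on $[0,T_\ep]$ for small $\ep$. Hence $T_\ep=T$, and the same proposition gives all the stated estimates.\qed

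\section{Proof of Theorem \ref{thm2}}

We first show that the sound persists for a time independent of $\ep$. Let $\phi$ be a Neumann eigenfunction, $-\Delta\phi=k^2\phi$ with $k>0$, and set
\[
y_1=\la^{-1}\int_\Omega\si\phi,\qquad y_2=(\la k)^{-1}\int_\Omega V\cdot\na\phi .
\]
By \eqref{sys}, \eqref{bc} and Proposition \ref{apriori}, we have $\p_t\si+\ep^{-1}\dv V=O(\la)$ in $\Omega$, $V\cdot n=O(\ep\la)$ on $\p\Omega$, and $V=O(\ep\la)$ on $\Gamma_-$. We integrate by parts in the terms $\dv V$, $\na\si$ and $u\cdot\na V$. This gives
\[
y_1'=\frac k\ep\,y_2+O(1),\qquad y_2'=-\frac k\ep\,y_1+O\big(1+\la^{-1}\|V\|_{L^2(\Gamma_+)}\big).
\]
By \eqref{good} and Duhamel's formula, $|y_1(t)-\int_\Omega\Sigma(t/\ep)\phi|\le C_\phi\sqrt t$.

The data of $\Sigma$ belong to the domain of every power of the Neumann Laplacian, and $\langle\dv V_*\rangle=0$. So $\Sigma$ is bounded and almost periodic in $\tau$, with values in $C^2(\overline\Omega)$. Consider
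\[
f(t)=-\la^{-1}Z_0\psi(t)-\Sigma(t/\ep)+\langle\si_*\rangle .
\]
It has zero mean, and it is bounded in $C^{3/2}$ by \eqref{acou}. By the above and Lemma \ref{pressure}, $|\int_\Omega f\phi|\le C_\phi(\sqrt t+\ep^\gamma)$ for each $\phi$. The embedding of $C^{3/2}$ in $C^1$ is compact, so $\sup_{t\le t_1}\|f\|_{C^1}\to0$ as $(t_1,\ep)\to0$. On $\Gamma_-$ we have
\[
\la^{-1}Z_0\beta=\Pi\na\Sigma(t/\ep)+\Pi\na f+O(\ep^\gamma).
\]
The function $\tau\mapsto\int_{\Gamma_-}|\Pi\na\Sigma|^2$ is almost periodic, nonnegative and not identically zero, so its mean value is positive. We can therefore fix $t_1,c>0$ such that, for each $t\in(0,t_1]$ and $\ep$ small enough,
\begin{equation}\label{lower}
\int_0^t\!\!\int_{\Gamma_-}|Z_0\beta|^2\ge c\la^2t .
\end{equation}

We decrease $t_1$ so that no particle can travel from $\Gamma_-$ to $\Gamma_+$ in time $t_1$. Let $Y^\ep$ be the entry point of the $u$-trajectory. By conservation of mass, $(\theta^\ep,Y^\ep)$ maps the measure $\rho\,dx$ on $\Omega^\ep_t$ to the measure $|U_b\cdot n|\,ds\,dS$ on $(0,t]\times\Gamma_-$. Since $DY=v\cdot\na Y$, we have $Y^\ep-Y=O(\ep^\gamma)$. The matrix $A$ solves a linear differential equation and starts from $\Pi$, so it is bounded below on vectors tangent to $\Gamma_-$ at $Y$. With $w\cdot\Theta=0$ and \eqref{beta}, this gives
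\[
|\Theta\wedge w|\ge c\,|Z_0\beta|(\theta^\ep,Y^\ep)-O(\ep^\gamma)\qquad\text{on }\Omega_t^\ep .
\]
By \eqref{gradv} and \eqref{lower}, we obtain $\|\omega(v)(t)\|_{L^2}\ge c\la\sqrt t$.

The upper bounds in $H^s$ follow from \eqref{main1} by interpolation. The lower bound for $s=1$ has just been proved. For $s>1$, it follows by interpolating $H^1$ between $L^2$ and $H^s$. For $s<1$, it follows by interpolating $H^1$ between $H^s$ and $H^2$.

It remains to prove genericity. The condition that $\Pi\na\Sigma=0$ on $\R\times\Gamma_-$ defines a closed subspace of data. The Neumann eigenfunctions span a dense subspace of $H^1(\Omega)$, so one of them, $\phi$, is not locally constant on $\Gamma_-$. Let $k^2>0$ be its eigenvalue. The eigenspace has finite dimension and $C_c^\infty(\Omega)$ is dense in $L^2$, so $\phi$ is the projection on this eigenspace of some $\si_*\in C^\infty_c(\Omega)$. Take $V_*=0$. Then $\phi$ is the mean value in $\tau$ of $2\cos(k\tau)\Sigma(\tau)$, and $\Pi\na\Sigma$ cannot vanish identically on $\R\times\Gamma_-$.\qed

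\section{Appendix}

We first list the Moser, Gagliardo--Nirenberg and Sobolev inequalities that we use. They are the usual ones in the variables $(t,x)/\ep$. The constants are uniform because the rescaled domains are uniformly Lipschitz and the rescaled time intervals have length at least one. The $L^\infty$ norms are taken on $[-\ep,t]\times\Omega$.

\begin{lem}
For $|\alpha|+|\alpha'|\le m$, and for smooth $F$ with $F(0)=0$,
\begin{equation}\label{moser}
\begin{gathered}
\nn{(\ep\p)^\alpha f\,(\ep\p)^{\alpha'}g}_0\le C\big(\|f\|_{L^\infty}\nn g_m+\|g\|_{L^\infty}\nn f_m\big),\\
\nn{F(f)}_m\le C(\|f\|_{L^\infty})\nn f_m .
\end{gathered}
\end{equation}
The same estimates hold for the $L^2$ norms of the derivatives $Z^I$ on $(-\ep,t)\times\p\Omega$. Moreover, for $m>|\alpha|+(d+1)/2$ and $q\in\{2,\infty\}$,
\begin{gather}
\|(\ep\p)^\alpha f\|_{L^\infty}\le C\|f\|_{L^\infty}^{1-\vartheta}\big(\ep^{-d/2}\nn f_m\big)^{\vartheta},\qquad\vartheta=\frac{|\alpha|}{m-(d+1)/2},\label{GN}\\
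\|(\ep\p)^\alpha f\|_{L^\infty_tL^q}\le C\|f\|_{L_t^\infty L^q}^{1-|\alpha|/m}\Big(\sum_{|\alpha'|\le m}\|(\ep\p)^{\alpha'}f\|_{L^\infty_tL^q}\Big)^{|\alpha|/m},\label{LK}\\
\|f\|_{L^\infty_tL^2}\le C\nn f_1 .\label{fixed}
\end{gather}
\end{lem}

We also use the trace inequality
\begin{equation}\label{trace}
\|f\|^2_{H^{1/2}(\p\Omega)}\le C\|f\|_{H^1}\Big(\|f\|_{L^2}+\sum_i\|X_i\cdot\na f\|_{L^2}\Big).
\end{equation}
In a boundary chart, it follows by multiplying $|\hat f(\eta,0)|^2\le2\int_0^\infty|\hat f||\p_z\hat f|\,dz$ by $1+|\eta|$ and integrating in the tangential frequency $\eta$.

The space $B^1_{\infty,1}(\Omega)$ is the real interpolation space $(C^{1/2},C^{3/2})_{1/2,1}$, and it embeds in $C^1(\overline\Omega)$; see \cite{Tr}. For $0<\vartheta<1$,
\begin{equation}\label{besov}
\|f\|_{B^1_{\infty,1}}\le C\|f\|_{C^{1/2}}^{1/2}\|f\|_{C^{3/2}}^{1/2},\qquad \|f\|_{B^1_{\infty,1}}\le C_\vartheta\|f\|_{C^1}^{1-\vartheta}\|f\|_{C^{3/2}}^{\vartheta}.
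\end{equation}

\begin{lem}\label{elliptic}
Let $1<q<\infty$, $j\in\{0,1\}$ and $s\in\{\frac12,\frac32\}$.
\begin{itemize}
\item[(i)] If $\p_nf=g$ on $\p\Omega$, then $\|f-\langle f\rangle\|_{W^{j+2,q}}\le C(\|\Delta f\|_{W^{j,q}}+\|g\|_{W^{j+1,q}(\Omega)})$. If $\Delta f$ is constant, then $\|\na f\|_{C^s}\le C\|g\|_{C^s(\p\Omega)}$.
\item[(ii)] The operator $\cH$ is bounded from $C^s(\p\Omega)$ to $C^s(\overline\Omega)$.
\item[(iii)] If a vector field $f$ satisfies $f\cdot n=g$ on $\p\Omega$, then
\[
\|\na f\|_{L^q}\le C\big(\|\dv f\|_{L^q}+\|\omega(f)\|_{L^q}+\|f\|_{L^q}+\|g\|_{W^{1,q}(\Omega)}\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
The $L^q$ estimates are those of \cite{ADN}. For the H\"older estimates, recall that the Neumann-to-Dirichlet map is a classical pseudodifferential operator of order $-1$ on $\p\Omega$. Its composition with $\dv_\Gamma$ has order $0$. Such operators act accordingly on H\"older spaces of noninteger order, and harmonic extension preserves these spaces; see \cite{Ta}. A constant Laplacian is removed by subtracting a multiple of $|x|^2$.
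\end{proof}

\begin{lem}\label{jets}
A smooth solution with admissible data has an extension satisfying \eqref{ext}. Moreover, for $(\si_*,V_*)\in C_c^\infty(\Omega)$ and small $\ep$, the data $\la(\si_*,V_*)$ are admissible with some $G$ supported in $t\le\ep$.
\end{lem}

\begin{proof}
We use Borel's construction. Suppose that $\|g_j^\ep\|_{C^k}\le C_{jk}$ for all $j,k$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. If $L_j\ge1$ grows fast enough, depending only on the $C_{jk}$, then $\sum_j\chi(L_j\tau)\tau^jg^\ep_j/j!$ is bounded in every $C^k$ and has the derivatives $g_j^\ep$ at $\tau=0$.

Write \eqref{sys} as
\[
Z_0\si=-a^{-1}\dv V-\ep(u\cdot\na\si+Dp),\qquad Z_0V=-\na\si-\ep(u\cdot\na V+V\cdot\na U).
\]
Since $\ep\la\to0$, induction gives $Z_0^jW(0)=O(\la)$ in every $C^k$. Borel's construction for $W/\la$, with $\tau=t/\ep$, gives \eqref{ext}.

If $W(0)$ vanishes in a fixed neighborhood of $\p\Omega$, the same induction gives $Z_0^jW(0)=O(\ep)$ in every $C^k$ on that neighborhood. The conditions \eqref{BC} hold as soon as
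\[
G=\ep^{-1}V+\mathbf 1_{\Gamma_-}\,\ep^{-2}(\rho-1)(u\cdot n)\,n\qquad\text{on }\p\Omega .
\]
All the $Z_0$-derivatives of the right side at $t=0$ are bounded in every $C^k(\p\Omega)$. Borel's construction gives a function $G$ with these derivatives and with the required bounds and support.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727; 17 (1964), 35--92.
\bibitem{Al} T. Alazard, Incompressible limit of the nonisentropic Euler equations with the solid wall boundary conditions, \emph{Adv. Differential Equations} 10 (2005), 19--44.
\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.
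\bibitem{BS} S. Benzoni-Gavage, D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.
\bibitem{BK} G. Browning, H.-O. Kreiss, Initialization of the shallow water equations with open boundaries by the bounded derivative method, \emph{Tellus} 34 (1982), 334--351.
\bibitem{CHWX} G.-Q. Chen, F. Huang, T.-Y. Wang, W. Xiang, Incompressible limit of solutions of multidimensional steady compressible Euler equations, arXiv:1510.02691.
\bibitem{Ch} B. Cheng, Low-Mach-number Euler equations with solid-wall boundary condition and general initial data, arXiv:1006.1148.
\bibitem{CGM} C. Cheverry, O. Gu\`es, G. M\'etivier, Oscillations fortes sur un champ lin\'eairement d\'eg\'en\'er\'e, \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003), 691--745.
\bibitem{Eb} D. G. Ebin, Motion of slightly compressible fluids in a bounded domain I, \emph{Comm. Pure Appl. Math.} 35 (1982), 451--485.
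\bibitem{Fl} G. A. Flandro, Effects of vorticity on rocket combustion stability, \emph{J. Propulsion Power} 11 (1995), 607--625.
\bibitem{FV} S. Friedlander, M. M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, \emph{Phys. Rev. Lett.} 66 (1991), 2204--2206.
\bibitem{GKM} G.-M. Gie, J. P. Kelliher, A. L. Mazzucato, The 3D Euler equations with inflow, outflow and vorticity boundary conditions, arXiv:2203.15180.
\bibitem{Gu} O. Gu\`es, Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique, \emph{Comm. Partial Differential Equations} 15 (1990), 595--645.
\bibitem{KM} S. Klainerman, A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, \emph{Comm. Pure Appl. Math.} 34 (1981), 481--524.
\bibitem{LH} A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, \emph{Phys. Fluids A} 3 (1991), 2644--2651.
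\bibitem{MRS} N. Masmoudi, F. Rousset, C. Sun, Uniform regularity for the compressible Navier--Stokes system with low Mach number in bounded domains, arXiv:2106.06077.
\bibitem{MS} G. M\'etivier, S. Schochet, The incompressible limit of the non-isentropic Euler equations, \emph{Arch. Ration. Mech. Anal.} 158 (2001), 61--90.
\bibitem{RM} J. Rauch, F. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, \emph{Trans. Amer. Math. Soc.} 189 (1974), 303--318.
\bibitem{Sc} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, \emph{Comm. Math. Phys.} 104 (1986), 49--75.
\bibitem{Se} P. Secchi, On the singular incompressible limit of inviscid compressible fluids, \emph{J. Math. Fluid Mech.} 2 (2000), 107--125.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations II, III}, Springer, 1996.
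\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.
\bibitem{Uk} S. Ukai, The incompressible limit and the initial layer of the compressible Euler equation, \emph{J. Math. Kyoto Univ.} 26 (1986), 323--331.
\bibitem{Vi} M. Vishik, Hydrodynamics in Besov spaces, \emph{Arch. Ration. Mech. Anal.} 145 (1998), 197--214.
\bibitem{ZSKK} Q. Zhao, P. L. Staab, D. R. Kassoy, K. Kirkkopru, Acoustically generated vorticity in an internal flow, \emph{J. Fluid Mech.} 413 (2000), 247--285.
\end{thebibliography}

\end{document}
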